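\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of a uniform quadratic bound on boundary slopes of essential surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Qiu and Wang proved that in a compact orientable 3-manifold bounded by one torus, the immersed essential surfaces of genus at most $g$ have $O(g^2)$ boundary slopes. We give a short proof, by estimating directly the distance between two such slopes. The resulting bound does not depend on the manifold.

\textbf{Subject class:} 57M50, 57N10
\end{abstract}

\section{Introduction}

Throughout, $M$ is a compact connected orientable 3-manifold whose boundary is one torus, and $F$ is a compact connected surface with nonempty boundary. A proper map $f:(F,\partial F)\to(M,\partial M)$ is \emph{essential} if it is injective on $\pi_1$ and takes essential arcs to essential arcs. Here an arc is essential if it cannot be homotoped into the boundary with its endpoints fixed. Such a map \emph{realizes} the slope $s$ if each component of $\partial F$ is sent to a nonzero multiple of $s$. We write $\Delta(s,s')$ for the geometric intersection number of two slopes, and $|\partial F|$ for the number of boundary components of $F$.

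Embedded essential surfaces realize only finitely many slopes, by a theorem of Hatcher \cite{Ha}. Immersed ones may realize infinitely many \cite{Ba}, or even all of them \cite{O}, so one restricts the genus. Let $N_g(M)$ count the slopes realized by essential immersions of surfaces of genus at most $g$. Hass, Rubinstein and Wang \cite{HRW} proved that $N_g(M)$ is finite, and gave a universal quadratic bound for hyperbolic $M$; see also Agol \cite{Ag}. For general $M$, a cubic bound of Zhang (reported in \cite{LQW}) was improved by Li, Qiu and Wang \cite{LQW} to $N_g(M)\le C(M)g^2$ for $g\ge1$, with $N_0(M)\le C'(M)$. We give a simpler proof of their theorem, in the following stronger form.

\begin{thm}\label{Tmain}
For every compact orientable 3-manifold $M$ whose boundary is one torus,
$$N_g(M)\le\begin{cases}160\,(2g-1)^2 & g\ge 1,\\ 160 & g=0.\end{cases}$$
\end{thm}

This follows in a few lines from an inequality for pairs of surfaces.

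\begin{thm}\label{Tdist}
There is a set $E$ of at most two slopes in $\partial M$ with the following property. If slopes $s,s'\notin E$ are realized by essential maps of $F$ and $F'$, then
$$|\partial F|\,|\partial F'|\,\Delta(s,s')\le 8\pi^2\,|\chi(F)|\,|\chi(F')|.$$
\end{thm}

\noindent
{\bf Remark.}
(1). A bound independent of $M$ is raised as a problem in Remark (2) of the introduction of \cite{LQW}. Theorem~\ref{Tmain} provides one. For hyperbolic $M$, an estimate like Theorem~\ref{Tdist}, with a better constant, is \cite[Theorem 4.5]{HRW}.

(2). The proof in \cite{LQW} intersects $F$ with a reference surface in the JSJ piece containing $\partial M$. That surface is constructed, and its intersections are estimated, in three cases according to the type of the adjacent piece. A lemma of Zhang then controls a second coordinate of the slope. We keep from \cite{LQW} the idea of combining Hatcher's sign argument with an estimate from the far side of each JSJ torus. But we intersect $F$ with $F'$, and we measure curves by one notion of length that serves for hyperbolic and Seifert pieces alike. This removes the reference surface, the three cases and Zhang's lemma. The theorems of Culler--Shalen and Cao--Meyerhoff, and minimal surfaces, are not needed either.

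(3). Beyond basic 3-manifold topology, we quote only the JSJ and hyperbolization theorems, Shimizu's lemma, Nielsen's theorem on maps of surfaces, and Bertrand's postulate.

\section{Some facts about geometric pieces}

This section adapts a length estimate of Hass--Rubinstein--Wang and Agol, and the sign argument of Hatcher. Proofs are included.

By a \emph{piece} we mean a compact connected orientable 3-manifold $N$, bounded by a nonempty union of tori, of one of two kinds. Either its interior is hyperbolic of finite volume, or it is Seifert fibered over an orbifold $O$ with $\chi(O)<0$. In the second case we give the interior of $O$ a complete hyperbolic metric of finite area. So $\pi_1(N)$ acts on $X=\mathbb H^3$ or $X=\mathbb H^2$ respectively, with discrete image. The kernel is trivial in the first case, and is generated by the regular fiber in the second. The parabolic fixed points correspond bijectively and equivariantly to the boundary planes of the universal cover $\widetilde N$.

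At each parabolic fixed point $p$, let $B(p)$ be the open horoball on whose boundary the shortest nontrivial translation has Euclidean length $1$. \emph{These horoballs are pairwise disjoint.} Indeed, put two of the points at $\infty$ and $0$, with shortest translations $z\mapsto z+a$ and $z\mapsto z/(bz+1)$. The horoballs then have height $|a|$ and diameter $1/|b|$. Shimizu's lemma \cite[II.C.5]{Ma} says that $|ab|\ge1$ whenever these two maps generate a discrete group.

For a torus $T\subset\partial N$ and $x\in H_1(T;\mathbb Z)$, let $\|x\|$ be the length of the translation by which $x$ acts on the corresponding horosphere $\partial B(p)$. If $N$ is hyperbolic, this is a Euclidean norm, and $\|x\|\ge1$ for $x\neq0$. If $N$ is Seifert fibered, it is the seminorm
$$\|x\|=|x\cdot v|,$$
where $v\in H_1(T;\mathbb Z)$ is the fiber and the dot denotes algebraic intersection. We use the same letter for a boundary curve of a surface and for the homology class of its image.

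In the next two propositions, $G$ is a compact connected orientable surface with $\partial G\ne\emptyset$ and $\chi(G)<0$, and $f:(G,\partial G)\to(N,\partial N)$ is a $\pi_1$-injective map to a piece. The group $H=\pi_1(G)$ is free and nonabelian, so it has no nontrivial cyclic normal subgroup. Hence $H$ acts faithfully on $X$.

The first proposition is due to \cite{HRW} when $N$ is hyperbolic. We follow Agol's proof \cite[Theorem 5.1]{Ag}, which works equally well in $\mathbb H^2$.

\begin{prop}\label{Plength}
$\displaystyle\sum_{c\subset\partial G}\|c\|\le 2\pi|\chi(G)|$.
\end{prop}

\begin{proof}
The stabilizer in $H$ of a boundary line $\ell$ of $\widetilde G$ is generated by a parabolic. Call its fixed point $p(\ell)$. Different lines give different points, because their stabilizers do not commute, while parabolics with a common fixed point do.

Take an ideal triangulation of $\operatorname{int}G$. It has $2|\chi(G)|$ triangles, and the ideal vertices of its lift are the lines $\ell$. Define an equivariant map $\varphi:\operatorname{int}\widetilde G\to X$ by sending each triangle homeomorphically to the geodesic ideal triangle spanned by the corresponding points $p(\ell)$. The pulled-back metric on $\operatorname{int}G$ is hyperbolic, it has area $2\pi|\chi(G)|$, and $\varphi$ does not increase distances.

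Let $\ell$ cover $c$. For large $t$, the horoball lying at depth $t$ in $B(p(\ell))$ cuts a corner off each triangle at $\ell$. In $G$ these corners close up to form a cusp, whose horocyclic boundary has length at least $e^{-t}\|c\|$. In particular the metric is complete, and the corners at $\ell$ form a horoball in $\operatorname{int}\widetilde G\cong\mathbb H^2$. Let $C(\ell)$ be the open $t$-neighborhood of this horoball. Then $\varphi(C(\ell))\subset B(p(\ell))$, so the $C(\ell)$ are pairwise disjoint. They therefore project to disjoint embedded cusps of $\operatorname{int}G$. The area of a cusp equals the length of its boundary, which for the cusp at $c$ is at least $\|c\|$. Adding the areas gives the result.
\end{proof}

An immersed surface in a Seifert piece is \emph{horizontal} if it is transverse to the fibers. The next fact is standard; compare \cite{H}.

\begin{prop}\label{Phor}
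If $N$ is Seifert fibered, then $f$ is homotopic, as a map of pairs, to a horizontal immersion.
\end{prop}

\begin{proof}
Let $\widehat G\to O$ be the orbifold cover corresponding to $H$. It is a surface, since $H$ is torsion free. The projection of $f$ to $O$ lifts to a homotopy equivalence $h:G\to\widehat G$ taking boundary into boundary. Different components of $\partial G$ have no conjugate nontrivial powers, so they go to different circles of $\partial\widehat G$, each with nonzero degree. Thus $h_*[G]\neq0$ in $H_2(\widehat G,\partial\widehat G)$, and $\widehat G$ is compact. By Nielsen's theorem \cite[Theorem 13.1]{He}, a homotopy equivalence between compact surfaces with $\chi<0$ that takes boundary into boundary is homotopic, as a map of pairs, to a diffeomorphism. Now $f$ lifts to the cover of $N$ that is a circle bundle over $\widehat G$. Lifting the homotopy of $h$ deforms this lift to a smooth section, whose image in $N$ is horizontal.
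\end{proof}

The last fact is Hatcher's argument \cite{Ha}. A version for immersed horizontal surfaces is \cite[Proposition 2.3]{LQW}, where the extension to immersions is credited to Li.

\begin{prop}\label{Psign}
Let $G$ and $G'$ be compact, possibly disconnected, properly immersed horizontal surfaces in an oriented Seifert piece $N$. Give $\partial N$ the boundary orientation. On each boundary torus choose an oriented fiber $v$, and orient the curves $c$ of $\partial G$ and $\partial G'$ so that $c\cdot v>0$. Then
$$\sum c\cdot c'=0,$$
where the sum is over all pairs $c\subset\partial G$, $c'\subset\partial G'$ lying in the same torus.
\end{prop}

\begin{proof}
Perturb the immersions so that they, and their boundaries, are transverse to each other. The pairs of points in $G\times G'$ with the same image form a compact 1-manifold $Z$, whose endpoints are the crossings of $\partial G$ with $\partial G'$. At a point of $Z$, choose a direction along the fiber. It co-orients the sheets of $G$ and $G'$, and this ordered pair of co-orientations, with the orientation of $N$, orients $Z$. The opposite direction reverses both co-orientations, so it gives the same orientation of $Z$. Hence $Z$ is oriented globally. At an endpoint, use the direction $v$. Then $Z$ points out of $N$ at the crossings of one sign and into $N$ at those of the other. Each arc of $Z$ has one end of each kind, so the signs add up to zero.
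\end{proof}

\section{Cut the surface along the decomposition}\label{Scut}

We begin with three reductions for Theorem~\ref{Tdist}.

First, we may assume that surfaces are orientable. The orientation double cover of an essential surface is essential and has the same slope, and both $|\partial F|$ and $\chi(F)$ are doubled.

Second, we may assume that $M$ is irreducible. Write $M=M_1\# M_2$ with $M_1$ irreducible and $\partial M\subset M_1$, and make $f$ transverse to the summing sphere. By $\pi_1$-injectivity, each circle in the preimage of the sphere bounds a disk in $F$. Redefine $f$ on the outermost such disks, sending them into the ball of $M_1$ bounded by the sphere. Loops and arcs of $F$ can be moved off these disks, so we obtain an essential map to $M_1$ with the same boundary.

Third, we dispose of two manifolds. A solid torus has no essential arcs, so there $F$ is a disk and its slope is the meridian. In the twisted $I$-bundle over the Klein bottle, the group is virtually abelian and the boundary is incompressible, so $F$ is an annulus. Its lift to the double cover $T^2\times I$ joins the two boundary tori. Its slope is therefore preserved by the involution of $\partial M$ that exchanges the ends of the $I$-fibers. This involution acts on homology by $\operatorname{diag}(1,-1)$, so it preserves just two slopes, which are the fibers of the two Seifert fibrations of the bundle. For these two manifolds, let $E$ consist of the slopes just found.

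Any other irreducible $M$ is aspherical and has incompressible boundary. By the JSJ theorem and Thurston's hyperbolization theorem (see \cite[Chapter 1]{AFW}), there is a finite family of disjoint incompressible tori cutting $M$ into Seifert manifolds and manifolds with finite volume hyperbolic interior. Take a minimal such family. The only components that are not pieces in our sense are twisted $I$-bundles over the Klein bottle. Replace the torus bounding each of these by its core Klein bottle, and call the resulting union of $\pi_1$-injective surfaces $\mathcal S$. It may be empty.

Cutting $M$ along $\mathcal S$ now gives a union of pieces, with total boundary $\partial M\sqcup\Sigma$. We recover $M$ by gluing $\Sigma$ to itself with a free involution $\tau$, where $\Sigma/\tau=\mathcal S$. If a torus of $\Sigma$ belongs to a Seifert piece and $v$ is its fiber, then
\begin{equation}\label{Efiber}
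\|\tau v\|\ge1.
\end{equation}
Otherwise $\tau v$ would also be a fiber. The fibration would then extend across a torus of the family, or over a twisted $I$-bundle, against minimality.

Given an essential map $f:F\to M$, homotope it rel $\partial F$ to be transverse to $\mathcal S$ with as few curves in $f^{-1}(\mathcal S)$ as possible. Let $G$ be $F$ cut along these curves, so that each component of $G$ maps to a piece.

\begin{lem}\label{Lcut}
Each component of $G$ is $\pi_1$-injective. It either has $\chi<0$, or is an annulus with $\|c\|=0$ for both boundary curves $c$. Moreover,
\begin{equation}\label{Esum}
\sum_{c\subset\partial G}\|c\|\le2\pi|\chi(F)|
\qquad\text{and}\qquad
\sum_{c\subset\partial G\setminus\partial F}\|\tau c\|\le2\pi|\chi(F)|.
\end{equation}
\end{lem}

\begin{proof}
If a curve of $f^{-1}(\mathcal S)$ bounded a disk in $F$, we could homotope the disk into $\mathcal S$ and push it off, since $\mathcal S$ is $\pi_1$-injective and $M$ is aspherical. This would reduce the number of curves. Also $F$ is not a disk. So the components of $G$ are $\pi_1$-injective and have $\chi\le0$.

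Suppose an annulus $A$ of $G$, mapping to the piece $N$, has a boundary curve with $\|c\|>0$. Its core acts on $X$ as a parabolic, so it preserves only one boundary plane of $\widetilde N$. Both edges of a lift of $A$ then lie in this plane. As $N$ is aspherical, $A$ is homotopic rel $\partial A$ into a torus of $\partial N$. If that torus is $\partial M$, then $A=F$ and $f$ is not essential. Otherwise we can push $A$ across $\mathcal S$ and remove two curves. Both are impossible.

The first inequality now follows by adding Proposition~\ref{Plength} over the components of $G$ with $\chi<0$. Each curve of $f^{-1}(\mathcal S)$ is two-sided in $F$, so it gives two curves of $\partial G$, whose images are exchanged by $\tau$. Hence the second sum is a rearrangement of part of the first.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{Tdist}]
Keep the notation of Section~\ref{Scut}, with $G'$ obtained from $F'$ as $G$ is from $F$. Put $n=|\partial F|$ and $n'=|\partial F'|$, and let $M_0$ be the piece containing $\partial M$.

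Suppose $M_0$ is hyperbolic, and take $E=\emptyset$. The Euclidean torus $\partial M$ contains an embedded open disk of radius $1/2$, so its area exceeds $1/2$. The parallelogram spanned by $s$ and $s'$ has $\Delta(s,s')$ times this area. Thus $\Delta(s,s')\le2\|s\|\,\|s'\|$. By \eqref{Esum}, $n\|s\|\le2\pi|\chi(F)|$ and $n'\|s'\|\le2\pi|\chi(F')|$, and the theorem follows.

Suppose $M_0$ is Seifert fibered, and let $E$ consist of its fiber slope in $\partial M$. Consider the components of $G$ and $G'$ that meet $\partial M$. Since $\|s\|,\|s'\|>0$, they have $\chi<0$ by Lemma~\ref{Lcut}. Make them horizontal in $M_0$ by Proposition~\ref{Phor}, and apply Proposition~\ref{Psign}. With the orientations used there, the curves of $\partial F$ are all positive multiples of one class of slope $s$, and likewise for $F'$. So $\partial M$ contributes at least $nn'\Delta(s,s')$ in absolute value, and the other tori must cancel this:
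\begin{equation}\label{Ecancel}
nn'\Delta(s,s')\le\sum|c\cdot c'|.
\end{equation}
The sum is over pairs $c\subset\partial G$, $c'\subset\partial G'$ lying in the same torus of $\partial M_0\setminus\partial M$.

In the homology of such a torus, with fiber $v$, we have the identity
$$(c\cdot c')\,v=(c\cdot v)\,c'-(c'\cdot v)\,c.$$
Apply $\tau$, take seminorms, and use \eqref{Efiber}. Since $|x\cdot v|=\|x\|$, we get
$$|c\cdot c'|\le\|c\|\,\|\tau c'\|+\|c'\|\,\|\tau c\|.$$
Summing, and using \eqref{Esum} for both surfaces, we find that the right side of \eqref{Ecancel} is at most $2\cdot2\pi|\chi(F)|\cdot2\pi|\chi(F')|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
Put $r=\max(1,2g-1)$. A surface of genus at most $g$ with $n\ge1$ boundary components has $-1\le-\chi\le2g-2+n$, so $|\chi|\le rn$. By Theorem~\ref{Tdist}, any two of the slopes being counted that lie outside $E$ satisfy $\Delta(s,s')\le8\pi^2r^2<D$, where $D=79r^2$.

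We finish with a counting argument of Agol \cite[\S8]{Ag}. By Bertrand's postulate there is a prime $p$ with $D<p<2D$. Reduction mod $p$ sends a slope $\pm(a,b)$ to the point $[a:b]$ of the projective line over $\mathbb F_p$. If two different slopes have the same image, then $\Delta(s,s')$ is a positive multiple of $p$. So reduction is injective on our slopes outside $E$, and
$$N_g(M)\le(p+1)+2\le2D+2\le160\,r^2.\qedhere$$
\end{proof}

\begin{rem}
The proof does not require $F$ to be immersed or orientable, or its boundary curves to be embedded. The constant is uniform because the gluing maps of $M$ enter the estimate only through \eqref{Efiber}, which holds however the pieces are glued.
\end{rem}

\begin{thebibliography}{HRW}

\bibitem[Ag]{Ag} I. Agol, \emph{Bounds on exceptional Dehn filling}, Geom. Topol. \textbf{4} (2000), 431--449.

\bibitem[AFW]{AFW} M. Aschenbrenner, S. Friedl and H. Wilton, \emph{3-manifold groups}, EMS Series of Lectures in Mathematics, 2015.

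\bibitem[Ba]{Ba} M. Baker, \emph{On boundary slopes of immersed incompressible surfaces}, Ann. Inst. Fourier \textbf{46} (1996), 1443--1449.

\bibitem[H]{H} J. Hass, \emph{Minimal surfaces in Seifert fiber spaces}, Topology Appl. \textbf{18} (1984), 145--151.

\bibitem[HRW]{HRW} J. Hass, J. H. Rubinstein and S. Wang, \emph{Boundary slopes of immersed surfaces in 3-manifolds}, J. Differential Geom. \textbf{52} (1999), 303--325.

\bibitem[Ha]{Ha} A. Hatcher, \emph{On the boundary curves of incompressible surfaces}, Pacific J. Math. \textbf{99} (1982), 373--377.

\bibitem[He]{He} J. Hempel, \emph{3-manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.

\bibitem[LQW]{LQW} T. Li, R. Qiu and S. Wang, \emph{A quadratic bound on the number of boundary slopes of essential surfaces with bounded genus}, arXiv:0905.1499.

\bibitem[Ma]{Ma} B. Maskit, \emph{Kleinian groups}, Grundlehren Math. Wiss. 287, Springer, 1988.

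\bibitem[O]{O} U. Oertel, \emph{Boundaries of $\pi_1$-injective surfaces}, Topology Appl. \textbf{78} (1997), 215--234.

\end{thebibliography}

\end{document}
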